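# A scalar Fredholm criterion for block Toeplitz operators, and a triangular form for every invertible symbol

Claude

*Autonomous unpublished manuscript*

**Abstract.** Câmara, Rodman and Spitkovsky reduced an $n\times n$ Toeplitz operator $T_G$ to $T_{\det G}$ when the problem $G\Phi_+=\Phi_-$ has a bounded $n\times(n-1)$ solution satisfying corona conditions. We remove both hypotheses. Any full-rank Hardy-space solution gives necessary and sufficient scalar conditions for Fredholmness and invertibility, together with an index formula. The criterion covers every Fredholm block Toeplitz operator. We also give a sharp condition under which the scalar symbol may be taken to be $\det G$, and we prove Coburn's property without a corona condition. Finally, every invertible bounded symbol satisfies the original hypothesis after division by a scalar inner function. In the almost periodic Wiener algebra, the only obstruction to the analogous statement is topological.

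## 1. Setting and known results

Fix $n\ge2$, $1<p<\infty$ and a Muckenhoupt weight $w\in A_p$ on $\mathbb T$. Put
$$X=L^p(w),\qquad X'=L^{p'}(w^{1-p'}),\qquad X_+=X\cap H^1,\qquad X_-=\overline{X_+},$$
and define $X'_\pm$ likewise. Bars denote complex conjugation. Write $H^\infty_+=H^\infty$, $H^\infty_-=\overline{H^\infty}$ and $\mathcal B_\pm=H^\infty_\pm+C(\mathbb T)$.

Let $P$ be the Riesz projection, and let $T_Gf=P(Gf)$ on $X_+^n$. The half-plane setting of [CRS] is the case $w=|1-z|^{p-2}$, via $f\mapsto(x+i)f$ and $z=(x-i)/(x+i)$.

Matrix functions are extended to $\mathbb D$ by the Poisson integral. For a matrix $V$, put $s(V)=\min_{|\xi|=1}|V\xi|$ and $\operatorname{vol}V=\det(V^*V)^{1/2}$. Let $E=\binom{I_{n-1}}{0}$. Two operators are *equivalent* if they differ by invertible factors. *Upper semi-Fredholm* means closed range and finite-dimensional kernel.

The main result of [CRS] is the following. It is Theorem 10 there; Theorems 8 and 9 treat the case $\Phi_+=E$ and its adjoint.

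**Theorem (Câmara–Rodman–Spitkovsky).** *Let $G\in(L^\infty)^{n\times n}$ and $G\Phi_+=\Phi_-$, where $\Phi_\pm\in\mathcal B_\pm^{n\times(n-1)}$ are left invertible over $\mathcal B_\pm$. Then $T_G$ is Fredholm if and only if $T_{\det G}$ is. If the hypothesis holds with $H^\infty_\pm$ in place of $\mathcal B_\pm$, then the defect numbers agree in the Fredholm case. In that setting, if $\det G\not\equiv0$, then $T_G$ has Coburn's property: it is injective or has dense range.*

The $2\times2$ precursor is [CDR]. The strongest related results I know are these.

- **Partial converses.** Nonzero bounded solutions satisfy the corona condition if $G$ has a *bounded* canonical factorization [CDKS, §2]. The 2026 survey [CP3, §3] records a converse for $n=2$. It assumes bounded solutions, an invertible $T_{\det G}$, and one of the two corona conditions.
- **Kernels.** Câmara and Partington [CP2] describe kernels for $2\times2$ symbols from very general solutions. They prove that $\ker T_G$ or $\ker T_G^*$ is of "scalar type".
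- **Triangular symbols.** Truncated Toeplitz operators with bounded symbols are equivalent after extension to Toeplitz operators with special triangular $2\times2$ symbols [CP1]. Voronin [Vo] reduces $2\times2$ factorization in a dense subalgebra of the classical Wiener algebra to a truncated Wiener–Hopf equation.
- **Obstructions.** In Wiener algebras of ordered groups containing $\mathbb Z^3$, whole components of $GL_n$ contain no triangularizable matrix [BRS].

## 2. New results

A *solution* for $G$ is a pair $\Phi_\pm\in X_\pm^{n\times(n-1)}$, both of rank $n-1$ a.e., with $G\Phi_+=\Phi_-$.

For $1\le k\le n-1$, let $\Phi_\pm^{(k)}$ consist of the first $k$ columns. Put $v_k^\pm=\operatorname{vol}\Phi_\pm^{(k)}$, computed pointwise on $\mathbb T$ and in $\mathbb D$. The $k\times k$ minors of $\Phi_+^{(k)}$ and of $\overline{\Phi_-^{(k)}}$ lie in $H^{1/k}$, so $\log v_k^\pm\in L^1(\mathbb T)$.

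Let $\delta_k^+$ and $\overline{\delta_k^-}$ be the outer functions, positive at $0$, with boundary moduli $v_k^+$ and $v_k^-$. Set $v_0^\pm=\delta_0^\pm=1$. Define
$$c(a)=\min_{k,\pm}\frac{v_k^\pm(a)}{|\delta_k^\pm(a)|}\quad(a\in\mathbb D),\qquad \rho_k=\frac{v_k^+}{v_{k-1}^+}\ \text{ on }\mathbb T,\qquad g=\frac{\delta_{n-1}^+}{\delta_{n-1}^-}\det G .$$

**Theorem 1 (scalar criterion).** *Let $G\in GL_n(L^\infty)$. In (a)–(c), let $\Phi_\pm$ be any solution for $G$.*

*(a) $T_G$ is Fredholm if and only if the following three conditions hold:*

- *(i) $\liminf_{|a|\to1}c(a)>0$;*
- *(ii) for each $k$ there is a nonzero polynomial $q_k$, with all its zeros on $\mathbb T$, such that $(\rho_k/|q_k|)^pw\in A_p$;*
- *(iii) the scalar operator $T_g$ is Fredholm.*

*In that case*
$$\operatorname{ind}T_G=\operatorname{ind}T_g+\sum_{k=1}^{n-1}\deg q_k .$$

*(b) $T_G$ is invertible if and only if the following three conditions hold:*

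- *(i′) $\inf_{\mathbb D}c>0$;*
- *(ii′) $\rho_k^pw\in A_p$ for each $k$;*
- *(iii′) $T_g$ is invertible.*

*Under (i′) and (ii′) alone, $T_G$ is equivalent to $I\oplus T_g$.*

*(c) The criterion in (a) also holds with "upper semi-Fredholm" in place of "Fredholm". The criterion in (b) also holds with "bounded below" in place of "invertible".*

*(d) If the range of $T_G$ has finite codimension $d$, then $z^{-d}G$ has a solution.*

Invertibility of $G$ in $L^\infty$ is necessary for Fredholmness, and multiplication by $z^{-d}$ does not affect Fredholmness. So (a) and (d) characterize all Fredholm block Toeplitz operators.

For example, take $X=L^2$, $n=2$, $\det G=1$, and any nonzero solution $\phi_\pm$. Here (ii′) implies (iii′), by (T2) below. Thus $T_G$ is invertible exactly when $|\phi_+|^2\in A_2$ and both $\phi_\pm/\delta_1^\pm$ are corona pairs.

The correction to $\det G$ is needed. On $H^2$, let $h=(1-z)^{1/4}$ and $G=(\bar h/h)I_2$. By Lemma 4 below, $T_G$ is invertible while $T_{\det G}$ is not Fredholm.

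**Theorem 2 (when the determinant suffices).**

*(a) Let $G\in(L^\infty)^{n\times n}$ and $G\Phi_+=\Phi_-$, where $\Phi_\pm\in\mathcal B_\pm^{n\times(n-1)}$ and $\operatorname{ess\,inf}_{\mathbb T}s(\Phi_+)>0$. Then $T_G$ is Fredholm if and only if $T_{\det G}$ is Fredholm and both $\Phi_\pm$ are left invertible over $\mathcal B_\pm$. In that case the two indices are equal.*

*(b) In Theorem 1, suppose that $v=v_{n-1}^+$ satisfies*
$$v^t\in A_2\quad\text{for all }t\in\mathbb R. \tag{1}$$
*Then $T_g$ may be replaced by $T_{\det G}$ in (iii), (iii′) and the index formula. Under (i′) and (ii′), the operators $T_G$ and $T_{\det G}$ are Fredholm simultaneously, with equal defect numbers.*

*(c) Condition (1) is sharp. Suppose that $v^pw\in A_p$ and (1) fails. Then some $G\in GL_n(L^\infty)$ has a solution satisfying (i′), (ii′) and $v_{n-1}^+=v$, while exactly one of $T_G$ and $T_{\det G}$ is invertible.*

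Condition (1) holds, for instance, whenever $\log v\in L^\infty+VMO$. Taking $\Phi_+=E$ in (a) shows that the one-sided invertibility assumed in [CRS, Theorems 8(a), 9(a)] is necessary for $T_G$ to be Fredholm.

**Theorem 3 (Coburn's property without corona conditions).** *Let $G\in(L^\infty)^{n\times n}$ with $\det G\not\equiv0$, and let $\Phi_\pm$ be a solution with $1/s(\Phi_+)\in X'$. Suppose that the maximal minors of $\Phi_+$ have no common nonconstant inner divisor, and that the same holds for $\overline{\Phi_-}$. Then $T_G$ is injective or has dense range.*

Theorems 2 and 3 contain the theorem quoted in §1. The next two results show how general its hypothesis becomes when a scalar factor is allowed.

**Theorem 4 (every invertible symbol).** *For every $G\in GL_n(L^\infty)$ there is a scalar inner function $\theta$ such that $\bar\theta G$ has a bounded solution that is left invertible over $H^\infty_\pm$. Moreover,*
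$$G=M_-\begin{pmatrix}\theta I_{n-1}&f\\0&\bar\beta\end{pmatrix}M_+ \tag{2}$$
*with $M_\pm\in GL_n(H^\infty_\pm)$, $\beta$ inner and $f\in(L^\infty)^{n-1}$. If $\det G=1$, one may take $\beta=\theta^{n-1}$.*

*On $H^2$, put $K_\theta=H^2\ominus\theta H^2$. Then $T_G$ is equivalent to $I\oplus C_f$, where $C_f:K_\beta\to K_\theta^{n-1}$ is the compression of multiplication by $f$.*

In particular, every $2\times2$ Toeplitz operator on $H^2$ with $\det G=1$ is equivalent after extension to a scalar truncated Toeplitz operator. This is a converse to the result of [CP1].

Now let $\Gamma$ be a linearly ordered abelian group. Let $W$ be the Banach algebra of series $\sum_{\lambda\in\Gamma}a_\lambda e_\lambda$ with $\sum|a_\lambda|<\infty$, where $e_\lambda e_\mu=e_{\lambda+\mu}$. Let $W_\pm$ be the subalgebras supported on $\pm\lambda\ge0$. For $\Gamma=\mathbb R$, $W$ is the almost periodic Wiener algebra $APW$.

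**Theorem 5 (almost periodic symbols).** *For $G\in GL_n(W)$ the following are equivalent.*

- *(a) $G$ can be joined in $GL_n(W)$ to a diagonal matrix.*
- *(b) For arbitrarily large $\mu\in\Gamma$ there are $\Phi_\pm\in W_\pm^{n\times(n-1)}$, left invertible over $W_\pm$, with $e_{-\mu}G\Phi_+=\Phi_-$.*
- *(c) Formula (2) holds with $M_\pm\in GL_n(W_\pm)$, $f\in W^{n-1}$, $\theta=e_\mu$ and $\beta=e_\nu$, for some $\mu,\nu\ge0$.*
- *(d) $G$ is triangularizable: $G=M_-\Delta M_+$ with $M_\pm\in GL_n(W_\pm)$ and $\Delta$ triangular.*

*If $\Gamma$ contains no copy of $\mathbb Z^3$, these statements hold for every $G\in GL_n(W)$.*

Combined with [BRS], this shows that all of $GL_n(W)$ is triangularizable if and only if $\Gamma$ contains no copy of $\mathbb Z^3$.

## 3. Standard tools

We use the following classical facts; see [BS, BK, Ga, SF].

**(T1)** If $F_\pm$ have entries in $H^\infty_\pm$, then $T_{F_-GF_+}=T_{F_-}T_GT_{F_+}$. If they have entries in $\mathcal B_\pm$, this holds modulo compact operators. If $G$ is square and $T_G$ is Fredholm, then $G\in GL_n(L^\infty)$.

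**(T2)** (Simonenko; Hunt–Muckenhoupt–Wheeden.) For $f\in GL_1(L^\infty)$, the operator $T_f$ is Fredholm of index $m$ if and only if
$$f=z^{-m}y_-/y_+,\qquad y_+,\ \overline{y_-}\text{ outer},\qquad |y_+|^pw\in A_p .$$
In that case $y_\pm^{-1}\in X'_\pm$, and one of the defect numbers is zero.

**(T3)** Over a commutative unital ring, an $n\times m$ matrix $V$ with $m\le n$ is left invertible if and only if its maximal minors generate the unit ideal [CRS, Theorem 2]. For $m=n-1$, Laplace expansion then gives a matrix $M$ with $ME=V$ and $\det M=1$.

By Carleson's corona theorem, a matrix over $H^\infty_\pm$ is therefore left invertible if and only if $\inf_{\mathbb D}s(V(a))>0$. The Poisson integral is asymptotically multiplicative on $\mathcal B_\pm$, and the corresponding criterion over $\mathcal B_\pm$ is $\liminf_{|a|\to1}s(V(a))>0$.

**(T4)** If $F\in X_+^{m\times k}$ has rank $k$ a.e., then $F=VO$. Here $V\in(H^\infty)^{m\times k}$ satisfies $V^*V=I$ on $\mathbb T$, and $O\in X_+^{k\times k}$ has outer determinant, positive at $0$. This is the inner–outer factorization; multiplying by a scalar outer function reduces it to the bounded case. Conjugation gives the version for $X_-$.

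**(T5)** (Douglas.) If $M\in GL_n(\mathcal B_\pm)$, then $T_M$ is Fredholm and $\operatorname{ind}T_M=\operatorname{ind}T_{\det M}$.

The weight plays no role here. For the sign $+$, approximate $M$ uniformly by $z^{-m}VO$, with $V$ a finite Blaschke–Potapov product and $O\in GL_n(H^\infty)$. Both indices then equal $nm-\deg\det V$. For the sign $-$, take adjoints.

**(T6)** The class $A_p$ is closed under weighted geometric means. If $\omega\in A_p$, then $\omega^{1/p}\in A_2$, $\log\omega\in BMO$, and $\omega^r\in A_p$ for some $r>1$. Consequently, $\omega u\in A_p$ whenever $u^{r'}\in A_p$. By the John–Nirenberg theorem, $\omega e^{tb}\in A_p$ for real $b\in BMO$ and all small $|t|$.

## 4. The reduction step

The idea of deriving a corona condition from a lower bound for a Toeplitz operator comes from the Toeplitz corona theorem. Compare its use for thematic factorizations in [AP]. The completion argument in Lemma 3 is that of [CRS].

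**Lemma 1.** *For $G\in GL_m(L^\infty)$ put $G^\sharp=\overline{G^{-1}}$, with entrywise conjugation. Then $T_G$ and $T_{G^\sharp}$ are simultaneously upper semi-Fredholm, Fredholm, bounded below, or invertible.*

*Proof.* Let $Q=I-P$. On $X^m$ we have
$$(PGP+Q)(I+QGP)=GP+Q=G\,(P+QG^{-1}Q)(I+PG^{-1}Q).$$
The factors $G$, $I+QGP$ and $I+PG^{-1}Q$ are invertible. The antilinear isometry $f\mapsto\bar z\bar f$ carries $QG^{-1}Q$, acting on $QX^m$, to $T_{G^\sharp}$. ∎

**Lemma 2.** *Let $V\in\mathcal B_-^{n\times m}$ with $m\le n$. If $T_V$ is upper semi-Fredholm, then $V$ is left invertible over $\mathcal B_-$. If $V$ has entries in $H^\infty_-$ and $T_V$ is bounded below, then $V$ is left invertible over $H^\infty_-$.*

*Proof.* Let $\kappa_a$ be the function $(1-\bar az)^{-1}$, normalized in $X$. For $f\in H^\infty_-$ we have $T_f\kappa_a=f(a)\kappa_a$. With (T3), this proves the second assertion.

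Since $X$ embeds continuously in $L^1$, we have $\|(1-\bar az)^{-1}\|_X\to\infty$ as $|a|\to1$. Hence each Fourier coefficient of $\kappa_a$ tends to $0$.

We claim that $\|T_f\kappa_a-f(a)\kappa_a\|\to0$ for every $f\in\mathcal B_-$. By density, it suffices to check $f=z^j$ with $j\ge1$. The function $\kappa_a-\bar a^jz^j\kappa_a$ is the sum of the first $j$ Fourier terms of $\kappa_a$, so it tends to $0$. Since $\bar a^{-j}-a^j\to0$, the claim follows.

Suppose that $V(a_j)\xi_j\to0$, with $|a_j|\to1$ and $|\xi_j|=1$. Then $T_V(\kappa_{a_j}\xi_j)\to0$. Since $T_V$ is upper semi-Fredholm, a subsequence of $\kappa_{a_j}\xi_j$ converges in norm. Its limit has norm one and all Fourier coefficients zero, which is impossible. Now apply (T3). ∎

**Lemma 3.** *Let $G\in GL_n(L^\infty)$, $V_\pm\in\mathcal B_\pm^{n\times(n-1)}$ and $A\in(L^\infty)^{(n-1)\times(n-1)}$. Assume that*
$$GV_+=V_-A,\qquad \operatorname{ess\,inf}_{\mathbb T}s(V_+)>0,$$
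*and that $T_A$ has dense range. Then $A\in GL_{n-1}(L^\infty)$. Put $\gamma=\det G/\det A$.*

*(a) $T_G$ is upper semi-Fredholm if and only if both $V_\pm$ are left invertible over $\mathcal B_\pm$, $T_A$ is Fredholm, and $T_\gamma$ is upper semi-Fredholm. In that case*
$$\operatorname{ind}T_G=\operatorname{ind}T_A+\operatorname{ind}T_\gamma\quad\text{in }\mathbb Z\cup\{-\infty\}.$$

*(b) Let $V_\pm$ have entries in $H^\infty_\pm$. If $T_G$ is bounded below, then both $V_\pm$ are left invertible over $H^\infty_\pm$ and $T_A$ is invertible. Whenever these conclusions hold, $T_G$ is equivalent to $I\oplus T_\gamma$.*

*Proof.* The product $V_-A=GV_+$ is uniformly bounded below on $\mathbb T$. So $A$ is invertible in $L^\infty$, and $V_-$ is uniformly bounded below.

*Necessity.* Let $T_G$ be upper semi-Fredholm. Choose a bounded $L$ with $LV_+=I$. By (T1), modulo compact operators,
$$T_LT_{V_+}\equiv I,\qquad T_GT_{V_+}\equiv T_{V_-}T_A .$$
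Thus $T_{V_-}T_A$ is upper semi-Fredholm, and hence so is $T_A$. Having dense range, $T_A$ is Fredholm. Multiplying by a regularizer of $T_A$ shows that $T_{V_-}$ is upper semi-Fredholm. By Lemma 2, $V_-$ is left invertible over $\mathcal B_-$.

For $V_+$, use the identity
$$G^\sharp\,\overline{V_-}=\overline{V_+}\,A^\sharp .$$
By Lemma 1, $T_{G^\sharp}$ is upper semi-Fredholm and $T_{A^\sharp}$ is Fredholm. The same argument shows that $\overline{V_+}$ is left invertible over $\mathcal B_-$.

In case (b) the operator identities are exact. If $T_G$ is bounded below, then $T_A$ is bounded below and hence invertible. Therefore $T_{V_-}$ is bounded below, and by Lemma 1 so is $T_{\overline{V_+}}$. The second part of Lemma 2 applies.

*Sufficiency.* Let $V_\pm$ be left invertible over $\mathcal B_\pm$, respectively over $H^\infty_\pm$. By (T3) there are matrices $N_\pm$ over the same algebras with $N_\pm E=V_\pm$ and $\det N_\pm=1$. Then $N_-^{-1}GN_+E=EA$. Comparing determinants gives
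$$N_-^{-1}GN_+=\begin{pmatrix}A&b\\0&\gamma\end{pmatrix}. \tag{3}$$
The Toeplitz operator with this symbol equals
$$\begin{pmatrix}I&0\\0&T_\gamma\end{pmatrix}\begin{pmatrix}I&T_b\\0&I\end{pmatrix}\begin{pmatrix}T_A&0\\0&I\end{pmatrix}.$$
By (T5), $T_{N_-^{-1}}$ and $T_{N_+}$ are Fredholm of index zero. In case (b) they are invertible. The remaining assertions follow from (T1). ∎

**Lemma 4.** *Let $h_\pm\in X_\pm$, with $h_+$ and $\overline{h_-}$ outer, and let $f=h_-/h_+\in GL_1(L^\infty)$. Then $T_f$ is Fredholm if and only if $|h_+/q|^pw\in A_p$ for some nonzero polynomial $q$ with all zeros on $\mathbb T$. In that case $\operatorname{ind}T_f=\deg q$. In particular, $T_f$ is invertible if and only if $|h_+|^pw\in A_p$.*

*Proof.* Suppose that $T_f$ is Fredholm of index $m$, and factor $f$ as in (T2). Then
$$q:=h_+/y_+=z^mh_-/y_-\in H^1\cap z^m\overline{H^1}.$$
So $q$ is a nonzero polynomial of degree at most $m$. Both $q$ and $z^m\bar q$ are outer. Hence $\deg q=m$ and all zeros of $q$ lie on $\mathbb T$. Also $|h_+/q|^pw=|y_+|^pw\in A_p$.

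Conversely, for such a polynomial $\bar q/q$ is a constant multiple of $z^{-\deg q}$. Apply (T2) with $y_+=h_+/q$ and $y_-$ a constant multiple of $h_-/\bar q$. ∎

## 5. Proofs of Theorems 1–3

### Proof of Theorem 1

**Step 1: a chain of bounded symbols.** Put $A_n=G$ and $F_{n-1}^\pm=\Phi_\pm$. For $k=n-1,\dots,1$, suppose we have $A_{k+1}\in GL_{k+1}(L^\infty)$ and full-rank matrices $F_k^\pm\in X_\pm^{(k+1)\times k}$ with $A_{k+1}F_k^+=F_k^-$.

Factor $F_k^\pm=V_k^\pm O_k^\pm$ by (T4), and put $A_k=O_k^-(O_k^+)^{-1}$. Then
$$A_{k+1}V_k^+=V_k^-A_k. \tag{4}$$
The matrices $V_k^\pm$ are isometries on $\mathbb T$, so (4) gives $A_k\in GL_k(L^\infty)$. Let $F_{k-1}^\pm$ consist of the first $k-1$ columns of $O_k^\pm$, and continue.

For $k\le n-1$, $j\ge0$ and $\xi\in\mathbb C^k$,
$$T_{A_k}(z^jO_k^+\xi)=P(z^jO_k^-\xi)=z^jO_k^-(0)\xi+(\text{a polynomial of degree}<j).$$
Since $O_k^-(0)$ is invertible, the range of $T_{A_k}$ contains all vector polynomials and is dense. So Lemma 3 applies to each relation (4).

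**Step 2: the corona conditions.** Put $\Theta_k^\pm=V_{n-1}^\pm\cdots V_k^\pm$. Then $\Phi_\pm^{(k)}=\Theta_k^\pm O_k^\pm$. Since $\Theta_k^\pm$ is isometric on $\mathbb T$, we get $\det O_k^\pm=\delta_k^\pm$. Hence
$$v_k^\pm(a)/|\delta_k^\pm(a)|=\operatorname{vol}\Theta_k^\pm(a),\qquad a\in\mathbb D .$$
All the $V_j^\pm(a)$ are contractions. Therefore, in $\mathbb D$,
$$s(\Theta_k^\pm)^k\le\operatorname{vol}\Theta_k^\pm\le s(\Theta_k^\pm),\qquad \prod_{j\ge k}s(V_j^\pm)\le s(\Theta_k^\pm)\le s(V_k^\pm).$$
By (T3), condition (i) says exactly that all $V_k^\pm$ are left invertible over $\mathcal B_\pm$. Condition (i′) says the same over $H^\infty_\pm$.

**Step 3: the scalar symbols.** Put $g_1=A_1$, and $g_k=\det A_k/\det A_{k-1}$ for $2\le k\le n$. These functions lie in $GL_1(L^\infty)$, and $g_n=g$. For $k\le n-1$,
$$g_k=h_k^-/h_k^+,\qquad h_k^\pm=\delta_k^\pm/\delta_{k-1}^\pm .$$
On $\mathbb T$, $|h_k^\pm|$ is the distance from the $k$th column of $\Phi_\pm$ to the span of the preceding columns. So $h_k^\pm\in X_\pm$, and $|h_k^+|=\rho_k$.

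By Lemma 4, condition (ii) says that $T_{g_1},\dots,T_{g_{n-1}}$ are Fredholm, with indices $\deg q_k$. Condition (ii′) says that they are invertible.

**Step 4: conclusion.** Apply Lemma 3(a) to (4), inductively in $k$. It shows that $T_G$ is upper semi-Fredholm if and only if all $V_k^\pm$ are left invertible over $\mathcal B_\pm$, the operators $T_{g_1},\dots,T_{g_{n-1}}$ are Fredholm, and $T_{g_n}$ is upper semi-Fredholm. In that case $\operatorname{ind}T_G=\sum_{k=1}^n\operatorname{ind}T_{g_k}$.

Lemma 3(b) is applied in the same way. If $T_G$ is bounded below, then all $V_k^\pm$ are left invertible over $H^\infty_\pm$, and $T_{g_1},\dots,T_{g_{n-1}}$ are invertible. Conversely, these conditions make $T_{A_1},\dots,T_{A_{n-1}}$ invertible in turn, and then make $T_G$ equivalent to $I\oplus T_g$.

With Steps 2 and 3, this proves (a)–(c).

**Step 5: existence of solutions.** Let $\mathbf e_j$ be the standard basis vectors. For each $j\le n-1$, the vectors $z^l\mathbf e_j$ with $0\le l\le d$ are linearly dependent modulo the range of $T_G$. So $T_G\phi_j=r_j\mathbf e_j$ for some $\phi_j\in X_+^n$ and some monic polynomial $r_j$ of degree $d_j\le d$.

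Then $z^{-d_j}G\phi_j$ lies in $X_-^n$ and has value $\mathbf e_j$ at $0$. The matrix with these columns has a maximal minor that is nonzero at $0$, and hence nonzero a.e. on $\mathbb T$. Thus $\Phi_+=(\phi_1,\dots,\phi_{n-1})$ and $\Phi_-=z^{-d}G\Phi_+$ form a solution. This proves (d). ∎

### Proof of Theorem 2

**(a)** If $G\notin GL_n(L^\infty)$, neither operator is Fredholm, by (T1). Otherwise apply Lemma 3(a) with $A=I$.

**(b)** Condition (1) implies $v^t\in A_p$ for all $t$. Indeed, $A_2\subset A_p$ for $p\ge2$. For $p<2$, Jensen's inequality shows that $\omega\in A_2$ implies $\omega^{p-1}\in A_p$.

By (T6), multiplication by $v^{\pm p}$ therefore preserves $A_p$. Replacing $y_\pm$ by $y_\pm/\delta_{n-1}^\pm$ turns a factorization (T2) of $\det G$ into one of $g$ with the same $m$, and this step is reversible. So $T_g$ and $T_{\det G}$ are Fredholm simultaneously, with equal indices and hence equal defect numbers. Now apply Theorem 1.

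**(c)** Let $h$ be outer with $|h|=v$, and put $u_t=\overline{h^t}/h^t$ for real $t$. Consider
$$G_t=\operatorname{diag}(u_1,1,\dots,1,u_t),\qquad \Phi_+=(h\mathbf e_1,\mathbf e_2,\dots,\mathbf e_{n-1}),\qquad \Phi_-=\overline{\Phi_+}.$$
This solution satisfies (i′), (ii′) and $v_{n-1}^+=v$. Here $g=u_t$ and $\det G_t=u_{t+1}$.

Suppose that no $G_t$ has the required property. Then the set $S=\{t:T_{u_t}\text{ is invertible}\}$ is invariant under integer translations. Put $J=\{t:v^{tp}w\in A_p\}$. By (T6), $\log v\in BMO$, and $J$ is an open interval containing $[0,1]$. By (T2), $J\subset S$. Hence $S=\mathbb R$.

We show that $J$ is closed. Let $t_0$ lie in its closure, and write $u_{t_0}=y_-/y_+$ as in (T2). By (T6), we can choose $t\in J$ so close to $t_0$ that $|y_+h^{t-t_0}|^pw\in A_p$. Then
$$h^{t_0}/y_+=h^t\,(y_+h^{t-t_0})^{-1}\in X\cdot X'\subset L^1 .$$
This function is outer. It also equals $\overline{h^{t_0}}/y_-$, whose conjugate is outer. So it lies in $H^1\cap\overline{H^1}$ and is constant. Hence $t_0\in J$.

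Thus $J=\mathbb R$. By (T6), both $v^tw^{1/p}$ and $w^{-1/p}$ lie in $A_2$. Their geometric mean $v^{t/2}$ is then in $A_2$ for every $t$. This contradicts the failure of (1). ∎

### Proof of Theorem 3

We use Coburn's pairing argument; compare [CP2, §3].

Suppose that the range is not dense. By duality, there is a nonzero row $\eta_-$ over $X'_-$ such that $\eta_+=\eta_-G$ has entries in $zX'_+$. Since $\eta_-\ne0$ a.e. and $\det G\not\equiv0$, the row $\eta_+$ is not identically zero. So $\eta_+\ne0$ a.e.

If $f_\pm\in X_\pm^n$ and $Gf_+=f_-$, then
$$\eta_+f_+=\eta_-f_-\in zH^1\cap\overline{H^1}=\{0\}.$$
This applies to the columns of $\Phi_+$, which therefore span the kernel of $\eta_+$ a.e. It also applies to any $f_+\in\ker T_G$, for which $f_-\in\bar zX_-^n$. Hence $f_\pm=\Phi_\pm\lambda$ for a measurable vector $\lambda$ with $|\lambda|\le|f_+|/s(\Phi_+)\in L^1$.

By Cramer's rule, the product of $\lambda$ with any maximal minor of $\Phi_+$ lies in the Smirnov class. So each entry of $\lambda$ is of bounded type, and its inner denominator, in lowest terms, divides all these minors. That denominator is therefore constant, and $\lambda$ has entries in $H^1$.

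The same argument, applied to $zf_-=\Phi_-(z\lambda)$, shows that $z\lambda$ has entries in $\overline{H^1}$. Thus $\lambda=0$ and $f_+=0$. ∎

## 6. Proofs of Theorems 4 and 5

Both proofs rest on one construction. For a commutative unital Banach algebra $\mathcal R$, let $\mathcal A$ be the Banach algebra of series $\sum_{j\ge0}a_jt^j$ with $a_j\in\mathcal R$ and $\sum\|a_j\|<\infty$. Let $\mathcal A_0$ be the subalgebra defined by $a_0\in\mathbb C$.

**Lemma 5.** *Let $\mathcal Q$ be a dense unital subalgebra of $\mathcal R$. Suppose that $U\in GL_n(\mathcal Q)$ can be joined in $GL_n(\mathcal R)$ to a diagonal matrix. Then there are $N\ge1$ and a polynomial $\Pi_+(t)$ of degree $N$, with coefficients in $\mathcal Q^{n\times(n-1)}$, such that both*
$$\Pi_+(t)\qquad\text{and}\qquad\Pi_-(t):=t^NU\,\Pi_+(1/t)$$
*have entries in $\mathcal A_0$ and are left invertible over $\mathcal A_0$.*

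*Proof.* By Whitehead's lemma, $\operatorname{diag}(a,a^{-1})$ can be joined to $I_2$ for every invertible $a$. So $U$ can be joined to a matrix $D=\operatorname{diag}(1,\dots,1,d)$. Choose a path $U_\tau$, $0\le\tau\le1$, from $I$ to $U^{-1}D$. Note that $DE=E$.

Let $E'=\binom{0}{I_{n-1}}$. The bidiagonal matrix $xE+yE'$ is injective for all $(x,y)\ne(0,0)$. By compactness, there is $\sigma>0$ such that
$$s\big(\chi(U_\tau)(xE+yE')\big)\ge2\sigma\max(|x|,|y|)$$
for all $\tau$ and all characters $\chi$ of $\mathcal R$.

Put $E_j=E$ for even $j$ and $E_j=E'$ for odd $j$. Take $N$ large and even. Choose matrices $Z_j$ over $\mathcal Q$ sufficiently close to $U_{j/N}E_j$, with $Z_0=E$ and $Z_N=U^{-1}E$ exactly. Uniform continuity of the path gives
$$s\big(x\chi(Z_j)+y\chi(Z_{j+1})\big)\ge\sigma\max(|x|,|y|),\qquad 0\le j<N. \tag{5}$$

Let $K=\max_{j,\chi}\|\chi(Z_j)\|$ and $0<\varepsilon<\min\{1,\sigma/(NK)\}$. Define
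$$\Pi_+(t)=\sum_{j=0}^N\varepsilon^{j^2}t^jZ_j .$$
The weights $\varepsilon^{j^2}$ are the device familiar from Viro's patchworking: at most two neighbouring terms dominate at any $t$.

To verify this, fix $t\ne0$. Put $m_j=\varepsilon^{j^2}|t|^j$ and $m=\max_jm_j$. If $j\ge i+2$, then
$$m_im_j=\varepsilon^{2(j-i-1)}m_{i+1}m_{j-1}\le\varepsilon^2m^2 .$$
So there is a pair of consecutive indices, including one where the maximum is attained, outside which $m_j\le\varepsilon m$. By (5),
$$s\big(\chi(\Pi_+(t))\big)\ge m(\sigma-NK\varepsilon)>0 .$$
Also $\Pi_+(0)=E$ and $\Pi_-(0)=\varepsilon^{N^2}E$. Thus $\chi(\Pi_\pm(t))$ is injective for every $\chi$ and every $t\in\mathbb C$.

Every character of $\mathcal A$ has the form $\sum a_jt^j\mapsto\sum\chi(a_j)t_0^j$ with $|t_0|\le1$. By Gelfand theory and (T3), $\Pi_\pm$ has a left inverse $L_\pm$ over $\mathcal A$. Let $C_\pm$ be a complex left inverse of $\Pi_\pm(0)$. Then $L_\pm+C_\pm(I-\Pi_\pm L_\pm)$ is a left inverse of $\Pi_\pm$ with constant term $C_\pm$. ∎

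### Proof of Theorem 4

We use two published theorems.

- **Douglas–Rudin [DR].** Every unimodular function in $L^\infty$ is a uniform limit of quotients of inner functions.
- **Barclay [Ba],** extending Bourgain's scalar theorem [Bo]. If $G\in(L^\infty)^{n\times n}$ and $\log|\det G|\in L^1$, then $G=H_1^*H_2$ for some $H_1,H_2\in(H^\infty)^{n\times n}$.

Let
$$\mathcal Q=\{f\in L^\infty:\ bf,\ b\bar f\in H^\infty\text{ for some scalar inner }b\}.$$
This is a self-adjoint algebra containing all inner functions. Unimodular functions span $L^\infty$, so $\mathcal Q$ is dense by the Douglas–Rudin theorem. It contains the entries of every square inner matrix $\Theta$, because $(\det\Theta)\Theta^*=\operatorname{adj}\Theta$.

Write $G=H_1^*H_2$. Since $G^{-1}$ is bounded, both $H_i$ are invertible in $L^\infty$. Their inner–outer factorizations $H_i=\Theta_iO_i$ therefore have $O_i\in GL_n(H^\infty)$. So
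$$G=O_1^*UO_2,\qquad U=\Theta_1^*\Theta_2\in GL_n(\mathcal Q).$$
The unitary matrix function $U$ has a bounded measurable logarithm, so it can be joined to $I$. Apply Lemma 5 with $\mathcal R=L^\infty$.

Approximate the two left inverses by polynomials $L_\pm$ with coefficients over $\mathcal Q$ and complex constant terms. We can arrange that the coefficients of $L_\pm\Pi_\pm-I$ have $L^\infty$ operator norms summing to less than $1$.

Choose an inner function $b$, divisible by $\det\Theta_2$, such that $bf,b\bar f\in H^\infty$ for each of the finitely many entries $f$ of the coefficients of $\Pi_\pm$ and $L_\pm$. The constant terms are complex matrices, so $\Pi_\pm(b^{\pm1})$ and $L_\pm(b^{\pm1})$ have entries in $H^\infty_\pm$. Moreover,
$$\|L_\pm(b^{\pm1})\Pi_\pm(b^{\pm1})-I\|_\infty<1 .$$
Hence $\Pi_\pm(b^{\pm1})$ is left invertible over $H^\infty_\pm$.

With $\theta=b^N$ we have $\bar\theta U\Pi_+(b)=\Pi_-(\bar b)$. Thus
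$$\Phi_+=O_2^{-1}\Pi_+(b),\qquad\Phi_-=O_1^*\Pi_-(\bar b)$$
is the required solution for $\bar\theta G$.

The derivation of (3) is purely algebraic. Apply it to $U\Pi_+(b)=\Pi_-(\bar b)\,\theta I$. This gives (2) with the inner function $\beta=\theta^{n-1}\det\Theta_1/\det\Theta_2$. If $\det G=1$, apply it instead to $G\Phi_+=\Phi_-\,\theta I$, which gives $\beta=\theta^{n-1}$.

Finally, by (T1), $T_G$ is equivalent to the Toeplitz operator of the middle factor in (2). On $H^2$, regard that operator as a map
$$(H^2)^{n-1}\oplus\beta H^2\oplus K_\beta\longrightarrow\theta(H^2)^{n-1}\oplus H^2\oplus K_\theta^{n-1}.$$
Its matrix is
$$\begin{pmatrix}\theta&*&*\\0&\bar\beta&0\\0&*&C_f\end{pmatrix}.$$
The upper left $2\times2$ block is invertible, and its Schur complement is $C_f$. ∎

### Proof of Theorem 5

**(a)⇒(b).** Apply Lemma 5 with $\mathcal Q=\mathcal R=W$ and $U=G$. Let $L_\pm$ be left inverses of $\Pi_\pm$ over $\mathcal A_0$. All limits below are taken as $\lambda\to+\infty$ in the directed set $\Gamma$, and all norms are Wiener norms.

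For $a\in\mathcal A_0$ we have
$$\|a(e_{\pm\lambda})\|\le\|a\|,\qquad \operatorname{dist}\big(a(e_{\pm\lambda}),W_\pm\big)\to0 .$$
The second statement is clear for constants and for monomials $e_\gamma t^j$ with $j\ge1$. It follows in general by density.

Put $G_\lambda=e_{-N\lambda}G$, so that $G_\lambda\Pi_+(e_\lambda)=\Pi_-(e_{-\lambda})$. Choose $F_\pm$ over $W_\pm$ within $o(1)$ of $\Pi_\pm(e_{\pm\lambda})$. Then $R:=G_\lambda F_+-F_-=o(1)$. We now correct $F_\pm$ to an exact solution.

Let $P_+$ be the contractive coordinate projection of $W$ onto $W_+$, and let $P_-=I-P_+$. The operator $S_\lambda=G_\lambda P_-G_\lambda^{-1}P_+$ satisfies
$$\|S_\lambda\|\le\|G\|\,\|P_-(e_{N\lambda}G^{-1})\|\to0 .$$
For large $\lambda$, put $Y=(I-S_\lambda)^{-1}R=o(1)$ and
$$\Phi_+=F_+-P_+G_\lambda^{-1}P_+Y,\qquad\Phi_-=F_-+P_-Y .$$
These matrices have entries in $W_\pm$, and
$$G_\lambda\Phi_+-\Phi_-=R-(I-S_\lambda)Y=0 .$$

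Choose $L'_\pm$ over $W_\pm$ within $o(1)$ of $L_\pm(e_{\pm\lambda})$. Then $L'_\pm\Phi_\pm=I+o(1)$, so $\Phi_\pm$ is left invertible over $W_\pm$ for large $\lambda$. Take $\mu=N\lambda$.

**(b)⇒(c).** Formula (3), with $A=e_\mu I$, triangularizes $G$ over $W_\pm$. The last diagonal entry is $e_{-(n-1)\mu}\det G$.

By the Bohr–van Kampen and Arens–Royden theorems, every invertible element of $W$ has the form $e_\kappa\exp\varphi$ with $\kappa\in\Gamma$ and $\varphi\in W$. Write $\det G$ in this form and absorb $\exp(P_\pm\varphi)$ into $M_\pm$. This gives (2) with $\nu=(n-1)\mu-\kappa$, which is nonnegative for large $\mu$.

**(c)⇒(d)** is trivial.

**(d)⇒(a).** The groups $GL_n(W_\pm)$ are path connected [BRS, Proposition 3.2(2)]. An invertible triangular matrix is joined to its diagonal by scaling the off-diagonal entries.

**The last assertion.** Suppose that $\Gamma$ contains no $\mathbb Z^3$. Join $G$ to a nearby invertible matrix with finitely many frequencies. These generate a group isomorphic to $\mathbb Z^d$ with $d\le2$, so the new matrix is a continuous map $\mathbb T^d\to GL_n(\mathbb C)$.

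Dividing its last column by its determinant gives a map into $SL_n(\mathbb C)$. That group is $2$-connected, so the map is null-homotopic. Hence $G$ is homotopic to a diagonal matrix through invertible continuous matrix functions on the compact dual of $\Gamma$. By [BRS, Proposition 3.2(1)], two elements of $GL_n(W)$ that are homotopic in this sense lie in the same path component of $GL_n(W)$. So (a) holds. ∎
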